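# Conjugacy classes in the group compactification

Claude

*Autonomous unpublished manuscript*

**Abstract.** The closure of a regular conjugacy class in the wonderful compactification $\bar G$ of an adjoint group $G$ was determined by X. He. We treat an arbitrary conjugacy class $C$, possibly twisted, in any characteristic. We prove that every point of $\bar C$ is reached from the closure of $C$ in $G$ by successive limits along cocharacters. This determines the intersection of $\bar C$ with each $G$-stable piece by a finite recursion. We also prove that every irreducible component of the boundary has a dense $G$-orbit, and that the $G\times G$-orbits meeting $\bar C$ are governed by the highest weights of functions on $C$.

## Introduction

Let $G$ be a connected semisimple group of adjoint type and $\bar G$ its wonderful compactification. The $G\times G$-orbits $Z_J$ in $\bar G$ correspond to the subsets $J$ of the set $I$ of simple roots. To study the conjugation action, Lusztig divided each $Z_J$ into finitely many $G$-stable pieces $Z_{J,w}$.

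Building on work of Springer, X. He [H1] proved for simple $G$ that the boundary of any Steinberg fiber is the union of the $Z_{J,w}$ with $J\ne I$ and $\operatorname{supp}(w)=I$. A case-free proof, which also covers twisted conjugation, was given in [HT]. See [T] for the singularities of these closures and [H3] for their relation to loop groups. A Steinberg fiber is the closure of a *regular* class. For the remaining classes these results give only an upper bound, and we know of no earlier general description.

In this paper we remove the regularity hypothesis. For every conjugacy class $C$, twisted or not, we prove the following.

- Each point of $\bar C$ is an iterated limit, along cocharacters, of a point in the closure of $C$ in $G$. This gives a necessary and sufficient condition for a point of $Z_{J,w}$ to lie in $\bar C$, by recursion on $l(w)$ (Theorem 4.1). The statement about limits holds in every equivariant compactification (Corollary 4.2).
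- Each $\bar C\cap Z_J$ is a finite union of closures of $G$-orbits, each obtained from $C$ by a single limit (Theorem 4.3).
- $\bar C$ meets $Z_J$ if and only if the coordinate ring of the closure of $C$ in $G$ has a highest weight vector whose weight is orthogonal exactly to the simple coroots in $J$ (Theorem 4.4).

In general the boundary is not a union of pieces, and it depends on the eigenvalues of $C$ (see 4.7). So the answer cannot have the same form as in [H1]. For $J=\varnothing$ we obtain a closed formula in terms of the Bruhat cells that meet $C$ (Corollary 4.5). For other $J$ our pointwise answer is recursive, and we have not found a closed formula.

Section 1 collects the facts we need about compactifications and pieces. In Section 2 we study the action of a suitable cocharacter on a slice through a boundary point. Section 3 proves a fixed point theorem in a building. Its method is that of Laffaille [La], as used by Fontaine and Rapoport [FR], and in geometric form by Kapovich, Leeb and Millson [KLM], Balser [Ba] and Cornut [Co]. Section 4 contains the main theorems and examples.

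## 1. Preliminaries

**1.1.** Let $G$ be connected, semisimple and adjoint over an algebraically closed field $k$. Fix opposite Borel subgroups $B=TU$ and $B^-=TU^-$. Let $\Phi$ be the root system, $(\alpha_i)_{i\in I}$ the simple roots and $W$ the Weyl group. For $J\subset I$ we have the standard parabolic subgroup $P_J$, its Levi subgroup $L_J\supset T$, and the center $Z(L_J)$.

Let $\sigma$ be a diagram automorphism. Put $\hat G=G\rtimes\langle\sigma\rangle$ and $D=\sigma G$. The untwisted case is $\sigma=1$, $D=G$. Let $W_D=N_D(T)/T$. For $w\in W_D$, let $\dot w$ be a representative and $l(w)$ the number of positive roots that $w$ makes negative. Put
$$W_D^J=\{w\in W_D\mid w\alpha_j>0\text{ for all }j\in J\}.$$

Let $Y$ be the cocharacter group of $T$. Set
$$Y_J=\{\tau\in Y\mid\langle\alpha_j,\tau\rangle=0\text{ for } j\in J\},\qquad Y_J^+=\{\tau\in Y_J\mid\langle\alpha_i,\tau\rangle>0\text{ for } i\notin J\}.$$
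The form $(\tau,\mu)=\sum_{\alpha\in\Phi}\langle\alpha,\tau\rangle\langle\alpha,\mu\rangle$ on $Y$ is positive definite and invariant under $W$ and $\sigma$.

We write $g\cdot z$ for the conjugation action. For a cocharacter $\tau$ of $G$, we write $\lim_\tau z$ for $\lim_{t\to0}\tau(t)\cdot z$. Let $P_\tau$ be the parabolic subgroup of those $g\in G$ for which $\lim_\tau g$ exists. Its unipotent radical is $U_\tau=\{g\in G\mid\lim_\tau g=1\}$.

Throughout, $C$ is a $G$-conjugacy class in $D$ and $C^{\rm cl}$ is its closure in $D$.

**1.2.** We write $G\times G$-actions as left and right multiplication. If $X$ is an equivariant embedding of $G$, then the formal translate $\sigma X$ is an equivariant embedding of $D$, and $nx\in\sigma X$ is defined for $n\in D$ and $x\in X$.

Let $\bar D=\sigma\bar G$, and let $\bar C$ be the closure of $C$ in $\bar D$. The variety $\bar D$ is smooth and projective, and $\bar D-D$ is a divisor. The $G\times G$-orbits are $Z_J=Dh_JG$, where $h_J=\lim_{t\to0}\mu(t)\in\bar G$ for any $\mu\in Y_J^+$. Let $T_0=\operatorname{Spec}k[\alpha_i\mid i\in I]$. Multiplication defines an open immersion $U\times T_0\times U^-\to\bar G$, and the translates of its image cover $\bar G$. See [BK, 6.1].

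**1.3.** Let $J\neq I$ and let $\mu\in Y_J^+$ be primitive. Let $G_\mu$ be the toroidal embedding of $G$ given by the ray through $\mu$ (see [BK, 6.2]). It is smooth, and $G_\mu-G$ is a single orbit of codimension one, containing $h_\mu=\lim_{t\to0}\mu(t)$. Put
$$T_\mu=\operatorname{Spec}k[\chi\mid\langle\chi,\mu\rangle\ge0]=T\sqcup Th_\mu .$$
Then $U\times T_\mu\times U^-\to G_\mu$ is an open immersion.

Set $D_\mu=\sigma G_\mu$ and $Z_\mu=D_\mu-D$. Let $C_\mu$ be the closure of $C$ in $D_\mu$.

Let $X$ be a complete $G\times G$-variety containing $D$ as a dense open orbit. The identity of $D$ extends to a morphism $\pi_X:D_\mu\to X$. Indeed, the domain of this rational map is $G\times G$-stable and its complement has codimension at least two. For $X=\bar D$ we write $\pi$. It maps $Z_\mu$ onto $Z_J$, and its fiber over $nh_J$ is $nZ(L_J)h_\mu$.

**1.4.** Let $(Z,h,H)$ be either $(Z_J,h_J,Z(L_J))$ or $(Z_\mu,h_\mu,\mu(k^*))$. In both cases $L_J$ commutes with $h$, the torus $H$ fixes $h$, and $Z$ is the quotient by $H$ of Lusztig's variety $\tilde Z_J$.

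For $w\in W_D^J$, let $K=K(J,w)$ be the largest subset of $J$ such that $w$ permutes $\{\alpha_j\mid j\in K\}$. Put
$$Z_w=G\cdot(\dot wL_Kh).$$
We denote this set by $Z_{J,w}$ or $Z_{\mu,w}$, according to the case. The following facts are proved in [L2, §8, §12] and [H2, 1.3–1.12, §4].

(a) The $Z_w$ form a partition of $Z$ into locally closed subvarieties, and $Z_w$ has codimension $l(w)$.

(b) There is a $G$-equivariant iterated affine space bundle
$$\vartheta:Z_w\to G\times^{P_K}(\dot wL_K/H),\qquad \vartheta(nh)=[1,nH]\quad(n\in\dot wL_K),$$
which induces a bijection on $G$-orbits. Here $P_K$ acts through $L_K$, by conjugation.

(c) The closure of $Z_{J,w}$ is a union of pieces.

Note that $w$ preserves $Y_K$, that $Y_J\subset Y_K$, and that $n^{-1}\tau n=w^{-1}\tau$ for $n\in\dot wL_K$ and $\tau\in Y_K$.

**1.5.** A possibly disconnected reductive group has finitely many strata (Jordan classes) [L1, 3.1, 3.7]. We apply this to the group generated by $L_K$ and $\dot w$, in the following form.

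*There are finitely many pairs $(A_i,n_i)$, where $n_i\in\dot wL_K$ and $A_i\subset T$ is a torus commuting with $n_i$, such that every element of $\dot wL_K$ is $L_K$-conjugate to an element of some $A_in_i$.*

**Lemma 1.6.** *Let $X$ be as in 1.3. Let $E\subset X-D$ be an irreducible closed subset of the closure of $C$. Then for some $\mu$, some irreducible subvariety of $C_\mu\cap Z_\mu$ is mapped by $\pi_X$ onto a dense subset of $E$.*

*Proof.* Choose a discrete valuation ring $R$ with fraction field $k(C)$ that dominates the local ring of the closure of $C$ along $E$. The generic point of $C$ extends to a morphism $\operatorname{Spec}R\to\bar D$. Its closed point lies outside $D$, since $X$ is separated.

This morphism factors through a translate of $UT_0U^-$. The valuation of its $T$-coordinate is $m\mu$, with $m>0$ and $\mu$ primitive and dominant. So it lifts to the same translate of $UT_\mu U^-$ in $D_\mu$. Take the closure of the image of the closed point. ∎

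## 2. Limits along cocharacters

The first lemma is a weak form of the usual slice argument, valid in any characteristic.

**Lemma 2.1.** *Let $V$ be an irreducible $G$-variety and $V^\circ$ a nonempty open $G$-stable subset. Let $\tau$ be a cocharacter fixing $z\in V$, and let $\Omega$ be a $\tau$-stable affine open neighbourhood of $z$. Then at least one of the following holds.*

(i) *There is $z_1\in\Omega-G\cdot z$ such that $z=\lim_\tau z_1$ or $z=\lim_{-\tau}z_1$.*

(ii) *The point $z$ lies in the closure of the set of $\tau$-fixed points of $V^\circ\cap\Omega$.*

*Proof.* Let $O=G\cdot z$ and $d=\dim O$. The ideal of $z$ in $k[\Omega]$ is spanned by $\tau$-eigenvectors. So we can choose eigenvectors $f_1,\dots,f_d$ in it that restrict to local parameters of the smooth variety $O$ at $z$. Let $S$ be an irreducible component through $z$ of their common zero set. Then $S$ is $\tau$-stable, $\dim S\ge\dim V-d$, and $z$ is isolated in $S\cap O$.

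Near $(1,z)$, the fiber over $z$ of the action map $G\times S\to V$ is $G_z\times\{z\}$. It has dimension $\dim G-d$. Hence the image has dimension at least $\dim S+d\ge\dim V$. The map is therefore dominant, and $S$ meets $V^\circ$. If $\tau$ acts trivially on $S$, we get (ii).

Otherwise $\dim S/\!/\mathbb G_m<\dim S$. So the fiber of $S\to S/\!/\mathbb G_m$ through $z$ contains a point $z_1\ne z$. The only closed orbit in this fiber is $\{z\}$, so $z=\lim_{\pm\tau}z_1$. Finally $z_1\notin O$, because $z$ is isolated in $S\cap O$. ∎

In case (i) we have $\dim G\cdot z_1>\dim G\cdot z$.

**2.2.** For the rest of this section, fix $J\ne I$ and a primitive $\mu\in Y_J^+$. For $n\in D$, the set $\Omega_n=nUT_\mu U^-$ is an affine open neighbourhood of $nh_\mu$ in $D_\mu$. Suppose that $\tau$ and $\tau'=n^{-1}\tau n$ both lie in $Y$. Then $\Omega_n$ is $\tau$-stable, and

$$\tau(t)\cdot(n\,u\,x\,u^-)=n\,\bigl(\tau'(t)\cdot u\bigr)\,\bigl((\tau'-\tau)(t)\,x\bigr)\,\bigl(\tau(t)\cdot u^-\bigr).\tag{$*$}$$

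We will apply Lemma 2.1 to $V=C_\mu$, $V^\circ=C$ and $\Omega=\Omega_n\cap C_\mu$.

For $\tau\in Y$, let $M_\tau$ be its centralizer in $\hat G$, and let $\operatorname{Lie}(G)=\bigoplus_j\mathfrak g_j$ be its weight decomposition. Define a character of $M_\tau$ by
$$\chi_\tau(g)=\prod_j\det(\operatorname{Ad}(g)\mid\mathfrak g_j)^j .$$
For $\xi\in Y$ we have $\chi_\tau(\xi(t))=t^{(\tau,\xi)}$. The eigenvalues of $\operatorname{Ad}(g)$ are the same for all $g\in C$. Hence the set $F_\tau=\chi_\tau(C\cap M_\tau)$ is *finite*.

**Lemma 2.3.** *Suppose that $n\in D$ commutes with $\tau\in Y$ and that $nh_\mu$ lies in the closure of $C\cap M_\tau$. Then $(\tau,\mu)=0$ and $\chi_\tau(n)\in F_\tau$.*

*Proof.* If $g=nuxu^-\in\Omega_n\cap C\cap M_\tau$, then $u,u^-\in M_\tau$ by $(*)$. Hence $\chi_\tau(g)=\chi_\tau(n)\chi_\tau(x)$. Since $F_\tau$ is finite, there is $c\in F_\tau$ such that $h_\mu$ lies in the closure of
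$$\{x\in T\mid\chi_\tau(x)=c\,\chi_\tau(n)^{-1}\}.$$
One of $\chi_\tau^{\pm1}$ extends to a regular function on $T_\mu$. Its value at $h_\mu$ is $0$ if $(\tau,\mu)\ne0$, and $1$ otherwise. Both assertions follow. ∎

**Lemma 2.4.** *Let $w\in W_D^J$, $n\in\dot wL_K$ and $\tau\in Y_K$, with $w^{-1}\tau-\tau\in\mathbb Z\mu$. If $z_1\in Z_{\mu,w}$ and $\lim_\tau z_1=nh_\mu$, then $z_1\in G\cdot nh_\mu$.*

*Proof.* Let $H=\mu(k^*)$. The image of $\vartheta(z_1)$ in $G/P_K$ tends to the base point under $\tau$, so it lies in $U_\tau P_K/P_K$. Write $\vartheta(z_1)=[u,n_1H]$ with $u\in U_\tau$. The cocharacter $\tau$ acts trivially on $\dot wL_K/H$. Therefore $\lim_\tau\vartheta(z_1)=[1,n_1H]$, and so $n_1H=nH$. Now apply 1.4(b). ∎

**Proposition 2.5.** *Let $w\in W_D^J$ and $n\in\dot wL_K$, and suppose that $z=nh_\mu\in C_\mu$. Then there exist $\tau\in Y_K$, $u\in U_\tau$, $x\in T_\mu$ and $m\in\mathbb Z$ such that $z_1=unx$ satisfies*
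$$w^{-1}\tau-\tau=m\mu,\qquad z_1\in C_\mu,\qquad \lim\nolimits_\tau z_1=z,\qquad\dim G\cdot z_1>\dim G\cdot z,$$
*and one of the following holds:*

(a) *$m>0$, $x\in\mu(k^*)$ and $z_1\in C^{\rm cl}$;*

(b) *$x=h_\mu$ and $z_1\in Z_{\mu,w'}$ with $l(w')<l(w)$.*

*Proof.* Let $\nu\in Y_K\otimes\mathbb Q$ be the average of $\mu$ under the powers of $w$. It is the orthogonal projection of $\mu$ to the fixed space of $w$.

If $\nu\ne0$, let $\tau\in Y_K$ be a positive multiple of $\nu$. Then $\tau$ commutes with $n$, fixes $z$, and satisfies $(\tau,\mu)>0$. By Lemma 2.3, alternative 2.1(ii) fails.

If $\nu=0$, then $\mu\in(w^{-1}-1)(Y_K\otimes\mathbb Q)$. Choose $\tau\in Y_K$ with $w^{-1}\tau-\tau\in\mathbb Z_{>0}\mu$. By $(*)$, $\tau$ fixes $z$ and has no fixed point in $\Omega_n\cap D$. So 2.1(ii) fails again.

After replacing $\tau$ by $-\tau$ if necessary, we obtain a point $z_2=nu_1xu_2\in\Omega_n\cap C_\mu$, outside $G\cdot z$, with $\lim_\tau z_2=z$. Write $w^{-1}\tau-\tau=m\mu$. By $(*)$,
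$$nu_1n^{-1}\in U_\tau,\qquad u_2\in U_\tau,\qquad\lim_{t\to0}\mu(t)^mx=h_\mu .$$
The last condition says that either $x=h_\mu$, or $x\in\mu(k^*)$ and $m>0$. Put $u=u_2nu_1n^{-1}$ and $z_1=u_2\cdot z_2=unx$. Then $z_1\in C_\mu-G\cdot z$ and $\lim_\tau z_1=z$.

Suppose that $x=h_\mu$, and let $Z_{\mu,w'}$ be the piece containing $z_1$. By Lemma 2.4, $w'\neq w$. Applying $\pi$, we see that $Z_{J,w}$ meets the closure of $Z_{J,w'}$. By 1.4(c) and 1.4(a), $l(w')<l(w)$. ∎

**Proposition 2.6.** *Every irreducible component $E$ of $C_\mu\cap Z_\mu$ has a dense $G$-orbit. This orbit contains a point $nh_\mu$, with $w\in W_D^J$ and $n\in\dot wL_K$, such that:*

(1) *$C\cap U_\lambda n\ne\varnothing$ for some $\lambda\in Y_K$ with $w^{-1}\lambda-\lambda\in\mathbb Z_{>0}\mu$;*

(2) *$l(w)+\dim Z_{L_K}(n)=\dim G-\dim C$.*

*Proof.* Since $Z_\mu$ is a divisor in a smooth variety, $\dim E=\dim C-1$. Let $E^\circ$ be the set of points of $E$ that lie on no other component and whose orbits have the maximal dimension occurring in $E$. It is open, dense and $G$-stable. It has the following property:

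$(\dagger)$ *no point $z\in E^\circ$ lies in the closure of another orbit $G\cdot z_1\subset C_\mu\cap Z_\mu$.*

Indeed, a component containing $z_1$ would contain $z$ and hence equal $E$. This contradicts the maximality of $\dim G\cdot z$.

Let $z\in E^\circ$. By 1.4 and 1.5, we may assume that $z=nh_\mu$ with $n=an_i$ and $a\in A_i$. Here $(A_i,n_i)$ comes from a finite list. Let $\tau$ be a cocharacter of $A_i$. It commutes with $n$, so by $(*)$ it preserves the $T_\mu$-coordinate on $\Omega_n$. A point $z_1$ as in 2.1(i) would therefore lie in $Z_\mu$, contrary to $(\dagger)$. Thus 2.1(ii) holds, and Lemma 2.3 gives
$$\chi_\tau(a)\in\chi_\tau(n_i)^{-1}F_\tau .$$
Let $\tau$ run through a basis of the cocharacters of $A_i$. Since $(\ ,\ )$ is positive definite, the characters $\chi_\tau$ define a homomorphism on $A_i$ with finite kernel. So there are only finitely many possibilities for $a$. Hence $E^\circ$ has finitely many orbits, and one of them is dense.

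Take $z=nh_\mu$ in the dense orbit and apply Proposition 2.5. Case (b) is excluded by $(\dagger)$. In case (a) we have $\dim G\cdot z_1>\dim C-1$, so $z_1\in C$. Replacing $n$ by $nx$, which does not change $z$, gives (1).

Since $\lambda(t)\cdot n=n\mu(t)^m$ with $m>0$, the $L_K$-class of $n$ is stable under $H=\mu(k^*)$. Its image in $\dot wL_K/H$ therefore has codimension $\dim Z_{L_K}(n)$. By 1.4(a) and (b), the orbit $G\cdot z$ has codimension $l(w)+\dim Z_{L_K}(n)$ in $Z_\mu$. This proves (2). ∎

## 3. Semistability in the building

**3.1.** Let $\mathcal B$ be the vectorial building of $G$, that is, the Euclidean cone over its spherical building. Its apartments are the $G$-translates of $Y_{\mathbb R}=Y\otimes\mathbb R$, and any two closed chambers lie in a common apartment. Each cocharacter $\xi$ defines a point of $\mathcal B$, which depends only on its $P_\xi$-conjugacy class. The group $\hat G$ acts on $\mathcal B$, and $g\in\hat G$ fixes $\xi$ if and only if $\lim_\xi g$ exists.

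For $x,\eta\in\mathcal B$, define $(x,\eta)$, $d(x,\eta)$ and $x+\eta$ in a common apartment. We use the following standard facts (see [BH, II.2, II.8, II.10A] and [Co']).

(a) $\mathcal B$ is a complete CAT(0) space. The geodesic rays from $x$ are the maps $t\mapsto x+t\xi$ with $\xi\ne0$.

(b) The map $x\mapsto x+\eta$ does not increase distances.

(c) The function $x\mapsto(x,\xi)$ is concave. It is $-|\xi|$ times a Busemann function.

Call $(g,\eta)\in D\times\mathcal B$ *semistable* if $(\eta,\xi)\le0$ for every $\xi\in\mathcal B$ fixed by $g$. It suffices to test cocharacters $\xi$, because the rational fixed points are dense among the fixed points in each facet.

**Proposition 3.2.** *The pair $(g,\eta)$ is semistable if and only if $g^{-1}x=x+\eta$ for some $x\in\mathcal B$.*

*Proof.* Suppose that $g^{-1}x=x+\eta$ and $g\xi=\xi$. The concave function $t\mapsto(x+t\eta,\xi)$ has the same value at $0$ and at $1$. Its slope at infinity is $(\eta,\xi)$. Hence $(\eta,\xi)\le0$.

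For the converse, consider the non-expanding map $\phi(x)=g(x+\eta)$. We must show that it has a fixed point.

We first show that $d(x,\phi x)=d(g^{-1}x,x+\eta)$ attains its infimum. The building is covered by the polyhedra $\{x\in c\mid x+\eta\in c'\}$, where $c$ and $c'$ are closed chambers in an apartment containing $\eta$. Let $\mu$ be the dominant conjugate of $\eta$, and identify $c$ with the dominant chamber. Such a polyhedron then has the form
$$\{\lambda\mid\lambda\text{ and }y_1\lambda+y_2\mu\text{ are dominant}\},\qquad y_1,y_2\in W .$$
Computing in an apartment that contains $c'$ and $g^{-1}c$, we find that our function on it is $|y_3\lambda-y_1\lambda-y_2\mu|$, for some $y_3\in W\sigma^{-1}$. There are finitely many triples $(y_1,y_2,y_3)$, and the norm of an affine map attains its minimum on a closed polyhedron. So the infimum $\delta$ is attained, say at $x_0$.

Assume that $\delta>0$, and put $x_j=\phi^j(x_0)$. Then $d(x_j,x_{j+1})=\delta$ for all $j$. Let $p$ be the midpoint of $[x_j,x_{j+1}]$. The point $\phi(p)$ is within $\delta/2$ of both $x_{j+1}$ and $x_{j+2}$, so it is their midpoint. Moreover
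$$\delta\le d(p,\phi p)\le d(p,x_{j+1})+d(x_{j+1},\phi p)=\delta .$$
Thus the path through $x_0,x_1,\dots$ is a local geodesic, hence a geodesic ray. So $x_j=x_0+j\xi$ with $|\xi|=\delta$.

We have $g^{-1}x_{j+1}=x_j+\eta$. Dividing by $j$ and letting $j\to\infty$ gives $g\xi=\xi$. For large $j$, the points $x_j$ and $\xi$ lie in a common closed chamber. So one apartment contains $x_j$, $\xi$ and $\eta$. It follows that
$$(x_j,\xi)+(\eta,\xi)=(g^{-1}x_{j+1},\xi)=(x_{j+1},\xi)=(x_j,\xi)+\delta^2 .$$
Hence $(\eta,\xi)>0$, which contradicts semistability. ∎

For $\mu\in Y$, we also regard $\chi_\mu|_T$ as a character of $B$. The number $\langle\chi_\mu,\alpha_i^\vee\rangle=(\mu,\alpha_i^\vee)$ is a positive multiple of $\langle\alpha_i,\mu\rangle$.

**Proposition 3.3.** *Let $\mu\in Y$ be dominant. There exists $g\in C$ with $(g,\mu)$ semistable if and only if $k[C^{\rm cl}]$ contains a $B$-eigenvector of weight $m\chi_\mu$ for some $m>0$.*

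*Proof.* Every cocharacter $\xi$ is $P_\xi$-conjugate to a cocharacter of $B$. For a cocharacter $\xi$ of $B$ we have $\chi_\mu(\xi(t))=t^{(\xi,\mu)}$.

Let $f$ be an eigenvector of weight $m\chi_\mu$, and choose $g\in C$ with $f(g)\ne0$. For a cocharacter $\xi$ of $B$,
$$f(\xi(t)\cdot g)=t^{-m(\xi,\mu)}f(g).$$
If $\lim_\xi g$ exists, this forces $(\xi,\mu)\le0$. So $(g,\mu)$ is semistable.

Conversely, let $(g,\mu)$ be semistable. Choose a finite-dimensional $G$-module $N$ with a $B$-eigenvector $e$ of weight $\chi_\mu$. Suppose that the orbit closure of $(g,e)$ in $C^{\rm cl}\times N$ meets $C^{\rm cl}\times\{0\}$. By Kempf's form of the Hilbert–Mumford criterion [Ke, 1.4], there is a cocharacter $\xi$ such that $\lim_\xi g$ exists and $\xi(t)e\to0$. We may take $\xi$ in $B$. Then $(\xi,\mu)>0$, a contradiction.

So the two closed $G$-stable sets are disjoint. Hence some invariant function $F$ vanishes on $C^{\rm cl}\times\{0\}$ and is nonzero at $(g,e)$. We may take $F$ homogeneous of degree $m>0$ in the second variable. Then $F(-,e)$ is a $B$-eigenvector of weight $m\chi_\mu$. ∎

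## 4. The description of $\bar C$

Clearly $\bar C\cap D=C^{\rm cl}$. By 1.4, every point of $\bar D-D$ is conjugate to a point of the form treated in the next theorem.

**Theorem 4.1.** *Let $C$ be any conjugacy class in $D$. Let $J\ne I$, $w\in W_D^J$, $K=K(J,w)$ and $n\in\dot wL_K$. Then $nh_J\in\bar C$ if and only if there exist $\tau\in Y_K$ and $u\in U_\tau$ satisfying one of the following:*

(a) *$w^{-1}\tau-\tau\in Y_J^+$, and $una\in C^{\rm cl}$ for some $a\in Z(L_J)$;*

(b) *$w^{-1}\tau-\tau\in Y_J$, and $unh_J\in\bar C\cap Z_{J,w'}$ for some $w'\in W_D^J$ with $l(w')<l(w)$.*

*Proof.* For $x=a$ or $x=h_J$ we have
$$\tau(t)\cdot(unx)=(\tau(t)\cdot u)\,n\,(w^{-1}\tau-\tau)(t)\,x .$$
In both cases this tends to $nh_J$. So each condition is sufficient.

Conversely, let $nh_J\in\bar C$. By Lemma 1.6 and 1.3, there are a primitive $\mu\in Y_J^+$ and $a\in Z(L_J)$ such that $nah_\mu\in C_\mu$. Apply Proposition 2.5 to $na$, and then apply $\pi$. ∎

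**Remark.** Only finitely many groups $U_\tau$ occur, and the conditions on $\tau$ are linear. Thus the theorem computes the sets $\bar C\cap Z_{J,w}$ in finitely many steps, by induction on $l(w)$, without taking any closure in $\bar D$. Its only input is the set of $n$ for which $C^{\rm cl}$ meets $U_\tau n$.

**Corollary 4.2.** *Let $X$ be any complete $G\times G$-variety containing $D$ as a dense open orbit. A point of $X$ lies in the closure of $C$ if and only if it is obtained from a point of $C^{\rm cl}$ by finitely many successive limits along cocharacters of $G$.*

*Proof.* Such limits lie in the closure. Conversely, by Lemma 1.6, a boundary point of the closure lifts to some $C_\mu$. Apply Proposition 2.5 repeatedly. The orbit dimension increases at each step, so we arrive in $C^{\rm cl}$. Now apply $\pi_X$. ∎

Let $J\ne I$, $w\in W_D^J$ and $n\in\dot wL_K$. We say that $(J,w,n)$ is *attached to $C$* if

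1. $C\cap U_\lambda n\neq\varnothing$ for some $\lambda\in Y_K$ with $w^{-1}\lambda-\lambda\in Y_J^+$, and
2. $l(w)+\dim Z_{L_K}(n)=\dim G-\dim C$.

**Theorem 4.3.** *For $J\ne I$ we have*
$$\bar C\cap Z_J=Z_J\cap\bigcup_{(J,w,n)\text{ attached to }C}\overline{G\cdot nh_J},$$
*and finitely many terms suffice. In particular, every irreducible component of $\bar C-C^{\rm cl}$ is the closure of a single $G$-orbit of dimension $\dim C-1$.*

*Proof.* The right side is contained in the left side by Theorem 4.1(a).

Let $E$ be an irreducible component of $\bar C\cap Z_J$. By Lemma 1.6, applied to the closure of $E$, there are $\mu\in Y_J^+$ and a component $E'$ of $C_\mu\cap Z_\mu$ such that $E\subset\overline{\pi(E')}$. The set $\pi(E')$ is irreducible and lies in $\bar C\cap Z_J$, so it is dense in $E$. Now apply Proposition 2.6.

The dimension in the last assertion is $\dim C-1$ because $\bar D-D$ is a divisor in the smooth variety $\bar D$. ∎

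We next decide which $G\times G$-orbits occur. Put
$$W(C)=\{v\in W_D\mid C\cap B\dot vB\ne\varnothing\}.$$

**Theorem 4.4.** *For a nonzero primitive dominant $\mu\in Y$, the following are equivalent.*

(a) *$C_\mu$ meets $Z_\mu$.*

(b) *There are $v\in W(C)$ and a dominant $\lambda\in Y\otimes\mathbb Q$ with $v^{-1}\lambda-\lambda\in W\mu$.*

(c) *$k[C^{\rm cl}]$ contains a $B$-eigenvector of weight $m\chi_\mu$ for some $m>0$.*

*Consequently, $\bar C$ meets $Z_J$ if and only if $k[C^{\rm cl}]$ contains a $B$-eigenvector whose weight $\chi$ satisfies $\{i\in I\mid\langle\chi,\alpha_i^\vee\rangle=0\}=J$.*

*Proof.* Consider the condition

(d) there are $g\in C$, $x\in\mathcal B$ and a conjugate $\eta$ of $\mu$ such that $g^{-1}x=x+\eta$.

By Propositions 3.2 and 3.3, (c) and (d) are equivalent.

Assume (a). Proposition 2.6 gives $g=un\in C$ with $u\in U_\lambda$ and $w^{-1}\lambda-\lambda=m\mu$, where $m>0$. In $\mathcal B$ we have $g^{-1}\lambda=w^{-1}\lambda$. So (d) holds with $x=\lambda/m$ and $\eta=\mu$.

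Assume (d). After conjugation, $x$ is a dominant element $\lambda\in Y_{\mathbb R}$. Write $g=b_1\dot vb_2$ with $b_1,b_2\in B$. The points $x=b_2^{-1}\lambda$ and $g^{-1}x=b_2^{-1}v^{-1}\lambda$ both lie in the apartment $b_2^{-1}Y_{\mathbb R}$. Hence $v^{-1}\lambda-\lambda=y\mu$ for some $y\in W$. The dominant solutions $\lambda$ of this equation form a nonempty rational polyhedron, so there is a rational one. This is (b).

Assume (b). After scaling, $\lambda\in Y$ and $v^{-1}\lambda-\lambda=m\,y\mu$, with $m>0$ and $y\in W$. For $g=b_1\dot vb_2\in C$,
$$\lambda(t)\cdot g=(\lambda(t)\cdot b_1)\,\dot v\dot y\,\mu(t)^m\,\dot y^{-1}(\lambda(t)\cdot b_2).$$
The outer factors converge in $B$. So this curve converges in $D_\mu$ to a point of $Z_\mu$, and (a) holds.

For $J\neq I$, Lemma 1.6 shows that $\bar C$ meets $Z_J$ if and only if (a) holds for some $\mu\in Y_J^+$. Every nonzero dominant weight is a positive rational multiple of some $\chi_\mu$. This gives the last assertion for $J\ne I$, and for $J=I$ we use the constant function. ∎

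**Remarks.** 1. Eigenvectors can be multiplied. So the sets $J$ with $\bar C\cap Z_J\neq\varnothing$ are closed under intersection, and there is a unique smallest one.

2. By Proposition 3.3, these sets $J$ depend only on the fixed points in $\mathcal B$ of an element $g\in C$. For $\sigma=1$ and $g$ semisimple, they therefore depend only on $Z_G(g)^0$. This is the part of the independence statement [H1, 4.5] that persists for non-regular semisimple classes.

3. When $Z_G(g)$ is a Levi subgroup, the equivalence of (a) and (c) is closely related to the results of Haines, Kapovich and Millson [HKM] on branching to Levi subgroups.

**Corollary 4.5.** *The piece $Z_{\varnothing,w}$ is contained in $\bar C$ if and only if there are $v\in W(C)$, $y\in W$ and a dominant $\lambda\in Y$ such that*
$$y^{-1}(v^{-1}\lambda-\lambda)\in Y_\varnothing^+\quad\text{and}\quad y^{-1}vy\le w$$
*in the Bruhat order. Otherwise it is disjoint from $\bar C$.*

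*Proof.* The pieces of $Z_\varnothing$ are the $G$-orbits on a product of two flag varieties, and $Z_{\varnothing,w}\subset\overline{Z_{\varnothing,w'}}$ if and only if $w'\le w$.

Suppose that $v,y,\lambda$ are given. After scaling and perturbing $\lambda$, we may assume that it is strictly dominant, so that $U_\lambda=U$. Then $C$ meets $U_\lambda\dot vT$. Conjugating by $\dot y^{-1}$ and applying Theorem 4.1(a), we get $Z_{\varnothing,y^{-1}vy}\subset\bar C$.

Conversely, let $Z_{\varnothing,w}\subset\bar C$. By Theorem 4.3, some $(\varnothing,w',n)$ with $w'\le w$ is attached to $C$, by means of a cocharacter $\lambda'$. Choose $y$ such that $\lambda=y\lambda'$ is dominant, and put $v=yw'y^{-1}$. Then $C$ meets $U_\lambda\dot vT\subset B\dot vB$, and $y^{-1}(v^{-1}\lambda-\lambda)=w'^{-1}\lambda'-\lambda'\in Y_\varnothing^+$. ∎

**4.6.** We indicate how the regular case fits in. Let $G$ be simple and $\sigma=1$, and let $(J,w,n)$ be attached to $C$. The nonzero dominant coweight $w^{-1}\lambda-\lambda$ is orthogonal to every vector fixed by $w$. It is not orthogonal to any fundamental coweight, so $\operatorname{supp}(w)=I$. If $C$ is regular, then $\dim G-\dim C=|I|$, and condition 2 forces $w$ to be a Coxeter element.

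Conversely, let $w=s_{i_1}\cdots s_{i_r}\in W_D^J$ be a Coxeter element. Then $K=\varnothing$ and $Z_{J,w}$ is a single orbit. Choose $\lambda\in Y$ with $w^{-1}\lambda-\lambda\in Y_J^+$. Put $\beta_j=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}=(1-w)\omega_{i_j}$, where the $\omega_i$ are the fundamental weights. Then
$$\langle\beta_j,\lambda\rangle=-\langle\omega_{i_j},w^{-1}\lambda-\lambda\rangle<0 .$$
So $U_\lambda\dot w$ contains Steinberg's cross section $U_{-\beta_1}\cdots U_{-\beta_r}\dot w$, which meets every regular class [St].

Thus for regular $C$, Theorem 4.3 says that the boundary is the union of the closures of the Coxeter pieces. This is the description in [H1, 4.3–4.5].

**4.7.** Let $G=PGL_4$ and $\sigma=1$. Let $C$ be the class of $\operatorname{diag}(1,1,b,c)$, where $1,b,c$ are distinct, and let $J=\{1,3\}$. Here $\dim G-\dim C=5$.

The elements of $W_D^J$ with full support are a Coxeter element and $w=s_2s_1s_3s_2$. The Coxeter element fails condition 2. For $w$ we have $K=J$, and $\lambda$ is a negative multiple of the second fundamental coweight. Up to $L_J$-conjugacy, in $2\times2$ blocks,
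$$n=\begin{pmatrix}0&1\\N&0\end{pmatrix},\qquad U_\lambda n=\left\{\begin{pmatrix}0&1\\N&X\end{pmatrix}\right\}.$$
By 1.4(b), the orbit of $nh_J$ corresponds to the conjugacy class of $N$ in $PGL_2$.

A matrix of this shape has a two-dimensional $1$-eigenspace exactly when $X=1-N$. It then acts on the quotient by this eigenspace as $-N$. By Theorem 4.3, $\bar C\cap Z_J$ is therefore the single orbit in $Z_{J,w}$ that corresponds to $\operatorname{diag}(b,c)$; this orbit is closed in $Z_J$. It is a proper subset of the piece, and it determines the pair $\{b/c,\,c/b\}$.

## References

[Ba] A. Balser, *Polygons with prescribed Gauss map in Hadamard spaces and Euclidean buildings*, arXiv:math/0412050.

[BH] M. Bridson and A. Haefliger, *Metric spaces of non-positive curvature*, Springer, 1999.

[BK] M. Brion and S. Kumar, *Frobenius splitting methods in geometry and representation theory*, Birkhäuser, 2005.

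[Co] C. Cornut, *Mazur's inequality and Laffaille's theorem*, arXiv:1509.00574.

[Co'] C. Cornut, *Filtrations and buildings*, Mem. Amer. Math. Soc. 266 (2020).

[FR] J.-M. Fontaine and M. Rapoport, *Existence de filtrations admissibles sur des isocristaux*, arXiv:math/0204293.

[HKM] T. Haines, M. Kapovich and J. Millson, *Ideal triangles in Euclidean buildings and branching to Levi subgroups*, arXiv:1011.6636.

[H1] X. He, *Unipotent variety in the group compactification*, arXiv:math/0410199.

[H2] X. He, *The $G$-stable pieces of the wonderful compactification*, arXiv:math/0412302.

[H3] X. He, *Closure of Steinberg fibers and affine Deligne–Lusztig varieties*, arXiv:1003.0238.

[HT] X. He and J. F. Thomsen, *Closures of Steinberg fibers in twisted wonderful compactifications*, arXiv:math/0506087.

[KLM] M. Kapovich, B. Leeb and J. Millson, *Polygons in buildings and their refined side lengths*, arXiv:math/0406305.

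[Ke] G. Kempf, *Instability in invariant theory*, Ann. of Math. 108 (1978).

[La] G. Laffaille, *Groupes $p$-divisibles et modules filtrés: le cas peu ramifié*, Bull. Soc. Math. France 108 (1980).

[L1] G. Lusztig, *Character sheaves on disconnected groups, I*, arXiv:math/0305206.

[L2] G. Lusztig, *Parabolic character sheaves, II*, Moscow Math. J. 4 (2004).

[St] R. Steinberg, *Regular elements of semisimple algebraic groups*, Publ. Math. IHÉS 25 (1965).

[T] J. F. Thomsen, *Frobenius splitting of equivariant closures of regular conjugacy classes*, arXiv:math/0502114.
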